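\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the induced even cycle theorem\\ for locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{$(c,t)$-sparse} if the edge density between any two sets of at least $t$ vertices is at most $1-c$. Ding, Gao, Liu, Luan and Sun proved the conjecture of Fox, Nenadov and Pham that an $n$-vertex $(c,t)$-sparse graph with no induced $C_{2\ell}$ has $O_{c,\ell}(t^{1-1/\ell}n^{1+1/\ell})$ edges. We give a short, self-contained proof of this theorem with an explicit constant. It uses neither dependent random choice nor regularisation.
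\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ records how many edges a graph on $n$ vertices can have if none of its subgraphs is isomorphic to $H$. One of the basic results for bipartite $H$ is the even cycle theorem of Bondy and Simonovits~\cite{BS}, which says that $\ex(n,C_{2\ell})=O_\ell(n^{1+1/\ell})$.

Complete graphs have no induced $C_{2\ell}$, so an induced version of this theorem needs a further assumption on the host graph. Loh, Tait, Timmons and Zhou~\cite{LTTZ} suggested excluding a second graph as an ordinary subgraph. In this setting, Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} showed that $O_{t,\ell}(n^{1+1/\ell})$ edges force an induced $C_{2\ell}$ in a $K_{t,t}$-free graph.

Fox, Nenadov and Pham~\cite{FNP} introduced a more flexible assumption. For $A,B\subseteq V(G)$, which may overlap, let $e(A,B)$ count the ordered pairs $(u,v)\in A\times B$ with $uv\in E(G)$. Given $c,t>0$, the graph $G$ is \emph{$(c,t)$-sparse} if $e(A,B)\le(1-c)|A||B|$ whenever $|A|,|B|\ge t$. Examples include all $K_{t,t}$-free graphs, with $c=1/t^2$, and typical dense random graphs, with $t$ of order $\log n$. The following theorem was conjectured in~\cite{FNP} and first proved by Ding, Gao, Liu, Luan and Sun~\cite{DGLLS}.

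\begin{theorem}\label{main}
Given $c>0$ and an integer $\ell\ge2$, there is a constant $C>1$ such that the following holds for all $t>0$ and $n\ge1$. Every $(c,t)$-sparse graph $G$ on $n$ vertices with $e(G)\ge Ct^{1-1/\ell}n^{1+1/\ell}$ has an induced $C_{2\ell}$.
\end{theorem}

The proof in~\cite{DGLLS} analyses good and admissible paths in an almost regular subgraph. A shorter one was found by D\v{z}avoronok, Gabsdil, Mylet, Popa and Shao~\cite{DGMPS} as a by-product of a supersaturation theorem. Like~\cite{HMST,DGLL}, they count closed walks. Their count applies only when $c$ is close to $1$. To reach that range they invoke a bootstrapping lemma~\cite[Lemma~3.1]{DGLLS}, which in turn rests on an embedding theorem proved in~\cite{FNP} by a variant of dependent random choice. They also use a regularisation lemma of Jiang and Yepremyan~\cite{JY} and a bound of Janzer~\cite{J} on degenerate closed walks.

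Here we prove Theorem~\ref{main} from first principles, without any of these results. For $c\le1$ the proof gives $C=64\ell^4(4\ell^2/c)^{4\ell^2}$.

\medskip
\noindent\textbf{Our approach.} We choose a random closed walk of length $2\ell$ and show that it is an induced cycle with positive probability. Once two opposite vertices of the walk are fixed, its two halves are independent, and typically no position is concentrated on few vertices (Lemma~\ref{walk}). On the other hand, in a $(c,t)$-sparse graph with no induced $C_{2\ell}$, two independent and well spread random vertices are rarely equal or adjacent (Lemma~\ref{key}). A union bound finishes the proof.

Conditioning on opposite vertices, measuring the spread through log-convexity, and discarding the vertices of large probability are all ideas found in~\cite{DGMPS}. The main new point is the direct proof of Lemma~\ref{key}, which works for every $c>0$ and replaces the bootstrapping lemma together with the embedding theorem behind it. We start from all homomorphisms of a bipartite graph and impose its non-edges \emph{one at a time}. When the other vertices are fixed, the two ends of the next non-edge range over a product set, so sparseness lets us keep a $c$-fraction of the homomorphisms, up to a small error. This is a one-sided form of the familiar pair-by-pair proof of the counting lemma (see, e.g.,~\cite{LS}). Lemma~\ref{key} also takes care of repeated vertices. Finally, we avoid regularisation by weighting walks according to the degrees, as Janzer and Sudakov~\cite{JS} did for rainbow cycles (see also~\cite{KLLT}).

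\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} restates sparseness in terms of weights. Section~\ref{sec:main} constructs the random walk and deduces Theorem~\ref{main} from Lemma~\ref{key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:remarks} contains some remarks, including an extension to theta graphs.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} We write $N(v)$ and $d(v)$ for the neighbourhood and degree of a vertex $v$. Two vertices of $G$ \emph{clash} if they are equal or adjacent. For a non-negative function $f$ on $V(G)$ and $A\subseteq V(G)$, put $f(A)=\sum_{v\in A}f(v)$ and $|f|=f(V(G))$. The \emph{collision probability} of a random vertex $X$ is
\[
\kappa(X)=\sum_v\PP[X=v]^2,
\]
that is, the probability that two independent copies of $X$ agree.

Sparseness will be used in the following form.

\begin{lemma}\label{weights}
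Let $0<c\le1$ and $s,t\ge1$, and let $G$ be $(c,t)$-sparse. If $f,g\colon V(G)\to[0,1/s]$ satisfy $|f|,|g|\le1$, then
\[
\sum_{(u,v)\text{ not clashing}}f(u)g(v)\ \ge\ c|f||g|-\frac{2t}{s}.
\]
\end{lemma}

\begin{proof}
For all $A,B\subseteq V(G)$, the number of non-clashing pairs in $A\times B$ is at least
\[
c|A||B|-t(|A|+|B|).
\]
Indeed, this quantity is not positive unless $|A|,|B|\ge t$. In that case at least $c|A||B|$ pairs are not edges, and at most $|A|$ of them have the form $(v,v)$. Now put each vertex $v$ in $A$ with probability $sf(v)$ and in $B$ with probability $sg(v)$, all choices being independent. Take expectations and divide by $s^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Main lemmas}

The first lemma provides the random walk. It is a weighted version of the estimate in~\cite[Section~2]{DGMPS}, and it needs only a bound on the minimum degree.

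\begin{lemma}\label{walk}
Let $\ell\ge2$, and let $F$ be a graph with at most $n$ vertices and minimum degree at least $\delta>0$. There is a random closed walk $(x_i)_{i\in\mathbb Z_{2\ell}}$ in $F$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item Its distribution is invariant under cyclic shifts of the indices.
\item Given $x_0$ and $x_\ell$, the halves $(x_1,\dots,x_{\ell-1})$ and $(x_{-1},\dots,x_{-(\ell-1)})$ are independent and identically distributed.
\item $\PP[x_j=x_{-j}]\le(n/\delta^\ell)^{1/(\ell-1)}$ for $1\le j\le\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the symmetric matrix with $M_{uv}=(d(u)d(v))^{-1/2}$ if $uv\in E(F)$ and $M_{uv}=0$ otherwise, where degrees are taken in $F$. Choose the closed walk with probability proportional to its weight $\prod_iM_{x_ix_{i+1}}$. Then (a) is clear, and (b) holds because the weight is the product of the weights of the two walks from $x_0$ to $x_\ell$.

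For (c), let $w_k(v)=(M^{2k})_{vv}>0$ be the total weight of the closed walks of length $2k$ starting at $v$, and let $Z_k=\sum_vw_k(v)=\tr M^{2k}$. We have
\[
w_1(v)=\sum_{u\in N(v)}\frac1{d(u)d(v)}\le\frac1\delta,\qquad Z_1\le\frac n\delta,\qquad Z_\ell\ge1,
\]
the last because $(\sqrt{d(v)})_v$ is an eigenvector of $M$ with eigenvalue $1$. Writing $e_v$ for the unit vector at $v$, we have $w_k(v)=\|M^ke_v\|^2=\langle M^{k-1}e_v,M^{k+1}e_v\rangle$. The Cauchy--Schwarz inequality therefore gives $w_k(v)^2\le w_{k-1}(v)w_{k+1}(v)$, and a second application gives $Z_k^2\le Z_{k-1}Z_{k+1}$. Thus the ratios $w_{k+1}(v)/w_k(v)$ and $Z_{k+1}/Z_k$ are non-decreasing in $k$, and so
\[
w_j(v)w_{\ell-j}(v)\le w_1(v)w_{\ell-1}(v)\le\frac{w_{\ell-1}(v)}{\delta}
\qquad\text{and}\qquad
\Big(\frac{Z_{\ell-1}}{Z_\ell}\Big)^{\ell-1}\le\frac{Z_1}{Z_\ell}\le\frac n\delta .
\]
A closed walk with $x_j=x_{-j}=v$ splits at $v$ into closed walks of lengths $2j$ and $2\ell-2j$. Hence
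\[
\PP[x_j=x_{-j}]=\frac1{Z_\ell}\sum_vw_j(v)w_{\ell-j}(v)\le\frac{Z_{\ell-1}}{\delta Z_\ell}\le\Big(\frac n{\delta^\ell}\Big)^{1/(\ell-1)}.\qedhere
\]
\end{proof}

The second lemma is the key step. We prove it in Section~\ref{sec:key}.

\begin{lemma}\label{key}
Let $H$ be a bipartite graph with $h$ vertices and at least one edge. Let $0<c,\varepsilon\le1$ and $t\ge1$, and set $\beta=h^2(c\varepsilon)^{-h^2}$. If $G$ is $(c,t)$-sparse and has no induced copy of $H$, then any two independent random vertices $X,Y$ of $G$ satisfy
\[
\PP[X\text{ and }Y\text{ clash}]\le\varepsilon+2\beta t\big(\kappa(X)+\kappa(Y)\big).
\]
\end{lemma}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{main}]
Decreasing $c$ preserves sparseness, so we may assume $c\le1$. Also $t>1$, as otherwise a single edge would violate sparseness. Let $\varepsilon=1/(4\ell^2)$, take $\beta$ from Lemma~\ref{key} with $H=C_{2\ell}$, and set $C=16\ell^2\beta$. Suppose that $G$ has no induced $C_{2\ell}$.

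Put $\delta=Ct^{1-1/\ell}n^{1/\ell}$. Since $e(G)\ge\delta n$, repeatedly deleting vertices of degree less than $\delta$ leaves a non-empty subgraph $F$ of minimum degree at least $\delta$. Let $(x_i)$ be the random closed walk in $F$ given by Lemma~\ref{walk}. By (c), we have $\PP[x_j=x_{-j}]\le1/(Ct)$ for $1\le j\le\ell-1$.

Fix such a $j$ and condition on $x_0$ and $x_\ell$. By (b), the vertices $x_{-1}$ and $x_j$ are now independent, and their collision probabilities are $\PP[x_1=x_{-1}\mid x_0,x_\ell]$ and $\PP[x_j=x_{-j}\mid x_0,x_\ell]$. Applying Lemma~\ref{key} and then averaging over $x_0$ and $x_\ell$, we obtain
\begin{equation}\label{eq:clash}
\PP[x_{-1}\text{ and }x_j\text{ clash in }G]\le\varepsilon+2\beta t\big(\PP[x_1=x_{-1}]+\PP[x_j=x_{-j}]\big)\le\varepsilon+\frac{4\beta}C.
\end{equation}
The right-hand side equals $1/(2\ell^2)$. There are fewer than $2\ell^2$ pairs of distinct non-consecutive indices in $\mathbb Z_{2\ell}$, and each is a cyclic shift of $\{-1,j\}$ for some $1\le j\le\ell-1$. By (a) and the union bound, with positive probability none of these pairs gives a clash. The walk is then an induced $C_{2\ell}$ in $G$, a contradiction.
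\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:key}

Put $s=\beta t\ge1$. Let $f(v)=\PP[X=v]$ if this probability is at most $1/s$, and $f(v)=0$ otherwise. Define $g$ from $Y$ in the same way. The discarded masses satisfy $1-|f|\le s\kappa(X)$ and $1-|g|\le s\kappa(Y)$, and we also have $\PP[X=Y]\le\kappa(X)+\kappa(Y)$. Therefore
\[
\PP[X\text{ and }Y\text{ clash}]\le\rho+2s\big(\kappa(X)+\kappa(Y)\big),\qquad\text{where}\quad\rho=\sum_vg(v)f(N(v)).
\]
It remains to show that $\rho\le\varepsilon$.

Let $I$ and $J$ be the parts of $H$, of sizes $a$ and $b$. Set $f_i=f$ for $i\in I$ and $f_i=g$ for $i\in J$, and give each map $\varphi\colon V(H)\to V(G)$ the weight $\prod_if_i(\varphi(i))$. List the pairs of distinct non-adjacent vertices of $H$ in any order. There are $q\le h^2/2$ of them. For $0\le k\le q$, let $W_k$ be the total weight of the homomorphisms $\varphi\colon H\to G$ that send each of the first $k$ pairs to a non-clashing pair. A map counted by $W_q$ would be an induced copy of $H$, so $W_q=0$.

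We bound $W_0$ by the usual count of complete bipartite graphs. Keeping only the maps that send all of $I\times J$ to edges, and applying Jensen's inequality twice (which is valid as $|f|,|g|\le1$), we get
\begin{equation}\label{eq:start}
W_0\ge\sum_{u_1,\dots,u_a}f(u_1)\cdots f(u_a)\,g\big(N(u_1)\cap\dots\cap N(u_a)\big)^b\ge\Big(\sum_vg(v)f(N(v))^a\Big)^b\ge\rho^{ab}.
\end{equation}

Next we claim that
\begin{equation}\label{eq:step}
W_k\ge cW_{k-1}-\frac2\beta\qquad\text{for }1\le k\le q.
\end{equation}
Let $\{i,j\}$ be the $k$-th pair. Fix the values of $\varphi$ outside $\{i,j\}$, and let $\omega$ be the product of their weights. Each condition in the definition of $W_{k-1}$ concerns one pair of vertices of $H$, and none concerns $\{i,j\}$. So the values of $(\varphi(i),\varphi(j))$ for which $\varphi$ is counted by $W_{k-1}$ form a product set $A\times B$, possibly empty. These maps contribute $\omega f_i(A)f_j(B)$ to $W_{k-1}$. By Lemma~\ref{weights}, applied to $f_i\mathbf 1_A$ and $f_j\mathbf 1_B$, they contribute at least $\omega\big(cf_i(A)f_j(B)-2/\beta\big)$ to $W_k$. Summing over the fixed values proves~\eqref{eq:step}, since the numbers $\omega$ add up to at most $1$.

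As $c\le1$, inequalities~\eqref{eq:start} and~\eqref{eq:step} give $0=W_q\ge c^q\rho^{ab}-2q/\beta$. Hence
\[
\rho^{ab}\le\frac{2q}{c^q\beta}\le\frac{h^2}{c^{h^2}\beta}=\varepsilon^{h^2}\le\varepsilon^{ab},
\]
and so $\rho\le\varepsilon$.\qed

\section{Concluding remarks}\label{sec:remarks}

Taking $X$ and $Y$ uniform on two sets in Lemma~\ref{key} shows that $G$ is $(1-2\varepsilon,4\beta t/\varepsilon)$-sparse. Thus Section~\ref{sec:key} also gives an elementary proof of the bootstrapping lemma of~\cite{DGLLS} for every bipartite $H$.

Theorem~\ref{main} remains true for the theta graph $\Theta$ formed by $r\ge2$ internally disjoint paths of length $\ell$ with the same ends, with $C$ depending also on $r$. To see this, suppose that $G$ has no induced $\Theta$, and run the proof with $H=\Theta$, $\varepsilon=1/(4r^2\ell^2)$ and $C=16r^2\ell^2\beta$. After choosing $x_0$ and $x_\ell$, take $r$ conditionally independent halves instead of two. Any two of them form a closed walk distributed as in Lemma~\ref{walk}, and by~\eqref{eq:clash} this walk fails to be an induced cycle with probability less than $1/r^2$. So with positive probability every two halves form an induced cycle, and then their union is an induced $\Theta$, a contradiction. For $K_{t,t}$-free graphs the resulting bound is polynomial in $t$, while that of Dong, Gao, Li and Liu~\cite{DGLL} is exponential.

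Ding et al.~\cite{DGLLS} asked whether the hypotheses of Theorem~\ref{main} force $\Omega_{c,\ell}(t^{2\ell-2}n^2)$ induced copies of $C_{2\ell}$. This was confirmed in~\cite{DGMPS} when $c$ is close enough to $1$ in terms of $\ell$. Our argument does not settle the remaining range, because Lemma~\ref{key} assumes that there is no induced copy at all.

\end{document}
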